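\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[margin=1.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CZF}{\mathbf{CZF}}
\newcommand{\Myh}{\mathbf{CZF}_{R,E}}
\newcommand{\IZF}{\mathbf{IZF}}
\newcommand{\AMC}{\mathbf{AMC}}
\newcommand{\REA}{\mathbf{REA}}
\newcommand{\fREA}{\mathbf{fREA}}
\newcommand{\WS}{\mathbf{WS}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\App}{\mathrm{App}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\leaf}{\mathrm{leaf}}
\newcommand{\node}{\mathrm{node}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\re}[1]{\llbracket #1\rrbracket}
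\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\ck}[1]{(#1)^{\vee}}

\title[Exact completion and the collection axioms]{Exact Completion at a Set of Covers and the Collection Axioms \\[1ex]
\footnotesize\mdseries A conservativity theorem for constructive set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aczel's constructive set theory $\CZF$ arises from a theory with Replacement and Exponentiation, going back to Myhill, by strengthening these axioms to Strong Collection and Subset Collection. We prove that the strengthening is conservative for all statements which, after an initial string of universal quantifiers, quantify only over elements of sets and over functions between sets. In particular, the two theories prove the same sentences of arithmetic in all finite types. The Axiom of Multiple Choice may be added to the stronger theory, and in the same sense the Regular Extension Axiom reduces to the existence of W-types. The proof modifies the exact completion so that a prescribed set of surjections survives, and it obtains the covers needed for this from non-well-founded trees. It uses neither ordinal analysis nor any form of choice.
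\end{abstract}

\maketitle

\section{Introduction}

By ``the collection axioms'' we mean Strong Collection and Subset Collection, the two principles which distinguish Aczel's constructive set theory $\CZF$ \cite{aczel78} from the earlier system of Myhill \cite{myhill75}. Myhill has Replacement and Exponentiation, which speak about functions. Aczel has stronger axioms, which speak about arbitrary total relations. We write $\Myh$ for $\CZF$ with the collection axioms weakened to Replacement and Exponentiation. This is the usual choice-free rendering of Myhill's theory in the language of $\CZF$, with Set Induction included.

The difference between the two theories is real. For instance, Subset Collection implies that the Dedekind reals form a set, and Exponentiation does not \cite{lubarskyrathjen08}. The difference also matters for applications. Aczel's justification of the collection axioms rests on the choice principle built into type theory, and models which avoid this principle may provide only the weaker axioms. The cumulative hierarchy of homotopy type theory is a case in point \cite{hottbook,gylterud18}.

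One would therefore like to know whether the collection axioms can prove a statement about numbers, functions and functionals, or about the elements of an arbitrary ring, which cannot be proved without them. For the impredicative theory $\IZF$ they can: Friedman and \v{S}\v{c}edrov \cite{friedmanscedrov85} showed that it has more provably recursive functions than its version with Replacement. For $\CZF$ the question has, to our knowledge, remained open beyond first-order arithmetic. We answer it in the negative. Call a sentence $\Pi_1^E$ if it is the universal closure of a formula in which every quantifier ranges over the elements of a set or over the functions between two sets.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] Every $\Pi_1^E$-sentence provable in $\CZF+\AMC$ is provable in $\Myh$.
\item[(ii)] Every $\Pi_1^E$-sentence provable in $\CZF+\AMC+\REA$ is provable in $\Myh+\WS$.
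\end{enumerate}
\end{theorem}

Here $\AMC$ is the Axiom of Multiple Choice, $\REA$ is the Regular Extension Axiom, and $\WS$ says that W-types are sets.

Our construction is related to the exact completion, as treated by van den Berg and Moerdijk \cite{bergmoerdijk18}. There one freely adjoins quotients of proof-relevant equivalence relations, and the completion satisfies principles which the original category lacks. Two features of their construction have counterparts here. The original objects become projective, and a subobject of such an object is an arbitrary family over it, taken up to the existence of maps in both directions. The first feature is the source of the collection axioms. The second is the obstacle to conservativity, because it changes the meaning of the existential quantifier: a surjection remains a cover only if it splits. We will let a prescribed \emph{set} of surjections remain covers. This is enough to preserve the meaning of one given statement, and enough projectivity is left to give the collection axioms.

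The paper is organised as follows. Section 2 fixes the theories and the class of statements. In Section 3 we introduce systems of covers and show that every set of inhabited sets extends to one (Proposition \ref{existence}). This is the step at which one would expect to need W-types, which $\CZF$ does not have; it turns out that non-well-founded trees serve equally well. In Section 4 we construct the completed universe, using Replacement only, and in Section 5 we verify the axioms in it. Section 6 shows that the covers can be chosen so as to preserve a given bounded formula (Proposition \ref{absolute}), and derives the theorem and some consequences.

The closest earlier result is due to Rathjen \cite{rathjen05}. By well-ordering proofs he showed that Replacement has the same proof-theoretic strength in this setting as Strong Collection, and that the functional form of $\REA$ is as strong as the relational one. Ordinal analysis gives information about arithmetical sentences, but it does not compare the theories at higher types. In \cite{rathjen12} Rathjen proves conservativity results which do reach all types, using realizability with sets of witnesses. There, however, the stronger theory has Exponentiation in place of Subset Collection, and the weaker one retains bounded Collection. The models of Awodey and Warren \cite{awodeywarren05} concern a theory without Subset Collection and Set Induction. Finally, the formulae-as-classes interpretation \cite{rathjen06,rathjentupailo06} does derive Subset Collection from Exponentiation, but it validates choice principles and so does not preserve statements of finite type.

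Several of our tools are borrowed. Sets as trees are from \cite{aczel78,aczel86}, and their combination with set recursion \cite{normann78} is from \cite{rathjen06,rathjentupailo06}. Inserting an operator $j$ into Aczel's interpretation is an idea of Gambino and Aczel \cite{gambinoaczel06}, and completions relative to a class of covers have been studied by Hofstra \cite{hofstra04}. Swan and Uemura \cite{swanuemura21} preserve a chosen existential statement in a cubical model by declaring its sets of witnesses to be covers, as we do in Section 6. What we add is the set of covers in Proposition \ref{existence}, the removal of Collection from the metatheory, and the resulting conservativity theorem.

\section{Theories}

\subsection{Axioms}
All theories are formulated in intuitionistic first-order logic with $\in$ and $=$. The axioms of $\Myh$ are Extensionality, Pairing, Union, Bounded Separation, Replacement, Exponentiation, Set Induction, and Infinity in the form
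\[ \exists a\,\forall x\,\big(x\in a\leftrightarrow x=\emptyset\lor\exists y\in a\ x=y\cup\{y\}\big). \]
For a formula $\varphi(x,y)$, possibly with parameters, put
\[ \varphi[a,b]\ :\equiv\ \forall x\in a\,\exists y\in b\,\varphi\ \land\ \forall y\in b\,\exists x\in a\,\varphi. \]
The theory $\CZF$ is obtained by adding the following schemes, which imply Replacement and Exponentiation.
\begin{description}
\item[Strong Collection] $\forall x\in a\,\exists y\,\varphi\to\exists b\,\varphi[a,b]$.
\item[Subset Collection] $\forall a,b\,\exists z\,\forall u\,\big(\forall x\in a\,\exists y\in b\,\varphi(x,y,u)\to\exists s\in z\,\varphi[a,s]\big)$.
\end{description}

An inhabited transitive set $r$ is \emph{regular} if for every $a\in r$ and every formula $\varphi$ of the form $\pr{x,y}\in R$, the statement $\forall x\in a\,\exists y\in r\,\varphi$ implies $\exists b\in r\,\varphi[a,b]$. We consider three further axioms.
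\begin{description}
\item[$\REA$] Every set is a subset of a regular set.
\item[$\AMC$] For every set $x$ there is a set $\mathcal Y$ such that some member of $\mathcal Y$ surjects onto $x$, and such that for every $Y\in\mathcal Y$ and every surjection $\pi:E\to Y$ there are $Y'\in\mathcal Y$ and $g:Y'\to E$ with $\pi g$ surjective.
\item[$\WS$] For every family of sets $(B_i)_{i\in I}$, the well-founded trees $\pr{i,g}$, where $i\in I$ and $g$ is a function from $B_i$ to such trees, form a set.
\end{description}
This is the strong form of $\AMC$, due to Moerdijk and Palmgren \cite{moerdijkpalmgren02}. It implies the form studied in \cite{bergmoerdijk14}, also known as WISC.

\subsection{Bounded statements}
Let $\Fun(f,x,y)$ and $\App(f,a,b)$ be the usual bounded formulas for ``$f$ is a function from $x$ to $y$'' and ``$\pr{a,b}\in f$''. A \emph{function quantifier} is one of the form $\forall f\,(\Fun(f,x,y)\to\cdots)$ or $\exists f\,(\Fun(f,x,y)\land\cdots)$, with $f$ distinct from $x$ and $y$.

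\begin{definition}
A formula is $\Delta_0^E$ if it is built from atomic formulas and $\bot$ by connectives, bounded quantifiers and function quantifiers. A $\Pi_1^E$-\emph{sentence} is the universal closure of a $\Delta_0^E$-formula.
\end{definition}

The conditions $z=\omega$, $z=x\times y$ and $z=y^x$ are all $\Delta_0^E$. So are the conditions describing quotients and subsets given by $\Delta_0^E$-formulas. Such sets may therefore be introduced through the initial universal quantifiers. In particular, every sentence of arithmetic in all finite types is equivalent over $\Myh$ to a $\Pi_1^E$-sentence. The same holds for a statement about an arbitrary structure which quantifies over its elements, sequences of elements, functions on such sequences, and so on.

\subsection{Trees without Collection}\label{trees}
From now on we argue in $\Myh$. We freely use transitive closures and definitions by recursion on $\omega$ and on $\in$ (see \cite{aczelrathjen01}). These need only Replacement, since the partial solutions of a recursion are unique. For a family of sets $(P_a)_{a\in A}$, both $\sum_aP_a$ and $\prod_aP_a$ are sets. We use the same notation when the $P_a$ are classes; the elements of $\prod_aP_a$ are then still set functions with domain $A$. Separation holds for $\Delta_0^E$-formulas, because by induction each of them has a truth value $\{0\mid\varphi\}$ which is a set.

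Suppose that each set $x$ is assigned a definable set of \emph{children}, contained in the transitive closure $\TC(x)$. By recursion put
\[ \Sub(x)=\{x\}\cup\bigcup\{\Sub(y): y\text{ is a child of }x\}. \]
For any class $L$, the class $\mathcal T=\{x:\Sub(x)\subseteq L\}$ contains $x$ precisely when $x\in L$ and all children of $x$ are in $\mathcal T$. Set Induction gives induction and recursion on $\mathcal T$. All classes of well-founded trees in this paper, including the one in $\WS$, are defined in this way.

\section{Systems of covers}

In this section we describe the data at which we are going to complete, and we show that there is a sufficient supply of them.

\subsection{Definition}
\begin{definition}
A \emph{system of covers} consists of:
\begin{enumerate}
\item a set $C$ and a family $(D_c)_{c\in C}$ of inhabited sets;
\item an element $1\in C$ for which $D_1$ is a singleton $\{*\}$;
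\item a function assigning to $c\in C$ and $f:D_c\to C$ an element $c\star f\in C$ and a bijection $D_{c\star f}\cong\sum_{d\in D_c}D_{f(d)}$.
\end{enumerate}
For a class $P$, a set $A$ and $c\in C^A$ we put
\[ jP=\sum_{c'\in C}\ \prod_{d\in D_{c'}}P,\qquad K(c)=\sum_{a\in A}D_{c(a)}. \]
\end{definition}

Thus an element of $jP$ is a family of elements of $P$ indexed by a cover. The operation $j$ acts on maps by composition.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] The class $jP$ is inhabited if and only if $P$ is, and it is a set if $P$ is.
\item[(ii)] There are definable operations $\eta:P\to jP$ and $\mu:jjP\to jP$, independent of $P$.
\item[(iii)] There is a definable bijection
\[ \prod_{a\in A}jP_a\ \cong\ \sum_{c\in C^A}\ \prod_{\pr{a,d}\in K(c)}P_a. \]
\item[(iv)] From $c\in C^A$ and $c'\in C^{K(c)}$ one can define an element $c\star c'\in C^A$ and a bijection $K(c\star c')\to K(c')$.
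\end{enumerate}
\end{lemma}
\begin{proof}
(i) holds because the $D_c$ are inhabited and $C$ is a set. For (ii), put $\eta(p)=\pr{1,*\mapsto p}$. If $h(d)=\pr{f(d),h_d}$ for $d\in D_c$, let $\mu\pr{c,h}$ consist of $c\star f$ and the function corresponding to $\pr{d,d'}\mapsto h_d(d')$. Part (iii) is a rearrangement of the data. For (iv), put $(c\star c')(a)=c(a)\star(d\mapsto c'\pr{a,d})$. Both $K(c\star c')$ and $K(c')$ then correspond to the triples $(a,d,d')$ with $d\in D_{c(a)}$ and $d'\in D_{c'\pr{a,d}}$.
\end{proof}

\begin{remark}
Regard the category of sets as a path category in which all maps are fibrations. In its exact completion a subobject of $A$ is a family $(P_a)_{a\in A}$, and $P\le Q$ if there is a family of maps $P_a\to Q_a$ \cite[Section 3]{bergmoerdijk18}. We will be working with the coarser order given by maps $P_a\to jQ_a$; for $C=\{1\}$ nothing changes. Part (iii) of the lemma says what remains of the projectivity of $A$. A choice can be made after passing to one of the surjections $K(c)\to A$, and these surjections form a set.
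\end{remark}

\subsection{Existence}
To close a set of covers under $\star$ one would naturally take the sets of leaves of well-founded trees. These trees need not form a set, even in $\CZF$. However, the definition asks only that each $D_c$ be inhabited, so a tree may have infinite branches as long as it also has a leaf. Trees with no condition of well-foundedness can be constructed from Exponentiation alone \cite{bergdemarchi07}.

\begin{proposition}\label{existence}
Let $\mathcal A$ be a set of inhabited sets. There is a system of covers together with a function assigning to each $A\in\mathcal A$ an element $c_A\in C$ and a bijection $D_{c_A}\cong A$.
\end{proposition}
\begin{proof}
Consider the functor $F(X)=1+\sum_{A\in\mathcal A}X^A$, and let $T$ be the limit of the sequence $1\leftarrow F(1)\leftarrow F^2(1)\leftarrow\cdots$. In a compatible sequence all terms after the first lie in the same summand, so $F$ preserves this limit. Hence $T\cong F(T)$, and $T$ is the final coalgebra of $F$. Each element of $T$ is thus either $\leaf$ or uniquely of the form $\node(A,g)$ with $A\in\mathcal A$ and $g:A\to T$.

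By recursion on $n$, define for all $t\in T$ a set $L_n(t)$ of sequences of length $n$:
\begin{align*}
L_0(\leaf)&=\{()\}, & L_0(\node(A,g))&=\emptyset,\\
L_{n+1}(\leaf)&=\emptyset, & L_{n+1}(\node(A,g))&=\{a{}^\frown l: a\in A,\ l\in L_n(g(a))\}.
\end{align*}
Let $L(t)=\bigcup_nL_n(t)$ be the set of leaves of $t$. For $f:L(t)\to T$ we want a tree $t\star f$ such that
\[ \leaf\star f=f(()),\qquad \node(A,g)\star f=\node\big(A,\ a\mapsto g(a)\star f_a\big), \]
where $f_a(l)=f(a{}^\frown l)$. These equations describe a coalgebra structure on the set $T+\sum_{t\in T}T^{L(t)}$ extending that of $T$. The unique morphism to $T$ is the identity on the first summand, and on the second it is the required operation.

We claim that concatenation is a bijection
\[ \sum_{l\in L(t)}L(f(l))\longrightarrow L(t\star f). \]
We prove by induction on $n$, for all $t$ and $f$, that it is a bijection between the pairs of total length $n$ and $L_n(t\star f)$. For $t=\leaf$ this is immediate. For $t=\node(A,g)$ both sides are empty if $n=0$. Otherwise both sides are the sum over $a\in A$ of the corresponding sets for $g(a)$, $f_a$ and $n-1$, and the induction hypothesis applies.

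Now let $C$ be the set of those $t\in T$ for which $L(t)$ is inhabited, and put $D_t=L(t)$ and $1=\leaf$. By the claim $C$ is closed under $\star$, and we have the required bijections. Finally, put $c_A=\node(A,a\mapsto\leaf)$.
\end{proof}

\section{The completed universe}

Fix a system of covers. Evidence for a bounded formula will be an element of a set, as in the exact completion. Evidence for an unbounded formula has to act on the whole universe, so we begin with a notion of program.

\subsection{Programs}
Fix a finite list $F_0,\ldots,F_k$ of definable partial binary operations on sets, including the first projection and pairing. The partial operation $a\cdot b$ is generated by the following clauses:
\begin{gather*}
\pr{0,i}\cdot x=\pr{1,\pr{i,x}},\qquad \pr{1,\pr{i,x}}\cdot y=F_i(x,y),\\
\pr{2,0}\cdot x=\pr{3,x},\qquad \pr{3,x}\cdot y=\pr{4,\pr{x,y}},\qquad \pr{4,\pr{x,y}}\cdot z=(x\cdot z)\cdot(y\cdot z),\\
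\pr{5,A}\cdot e=\{\pr{x,e\cdot x}:x\in A\}.
\end{gather*}
We call the last clause \emph{tabulation}. It applies when $e\cdot x$ is defined for all $x\in A$.

To be precise, a \emph{derivation} of $a\cdot b=c$ is a tuple $\pr{a,b,c,p}$, where $p$ is a function listing derivations of the premises of the relevant clause. The clause with tag $4$ has three premises, tabulation has one for each $x\in A$, and the other clauses have none. Derivations form a class by Section \ref{trees}, and $a\cdot b=c$ means that there is a derivation.

\begin{lemma}\label{pca}
For given $a$ and $b$ there is at most one derivation of an equation $a\cdot b=c$. The operation $a\cdot b$ is closed under all the clauses above.
\end{lemma}
\begin{proof}
We compare two derivations by induction on the first. The tag of $a$ determines the clause. For tag $4$, the first two premises have the same left-hand sides, hence the same derivations and values. The same then holds for the third premise. For tabulation, the derivations of the premises agree at each $x\in A$. In the remaining cases there is nothing to prove.

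Closure is clear except for tabulation. If $e\cdot x$ is defined for all $x\in A$, then each $x\in A$ has a \emph{unique} derivation. Replacement collects these into a function $p$, which gives a derivation for $\pr{5,A}\cdot e$.
\end{proof}

The first two lines provide the combinators $\mathbf k$ and $\mathbf s$, so the universe is a partial combinatory algebra. We therefore have $\lambda$-abstraction, with arbitrary sets as constants, and the recursion theorem \cite[Chapter VI]{beeson85}. We call a construction \emph{computable} if it is carried out by one element of this algebra, uniformly in its parameters.

\begin{remark}\label{convention}
Any definable operation which does not itself mention $a\cdot b$ may be used in a program. Examples are evaluation of a set function, case distinction on a natural number, and the operations of Lemma \ref{basic}, with the system of covers as an extra argument. Each instance of the results below needs finitely many such operations, and it holds for every list $F_0,\ldots,F_k$ that contains them. We always take the list to be long enough.
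\end{remark}

For classes $P$ and $Q$, let $P\Rightarrow Q$ be the class of all $e$ such that $e\cdot u$ is defined and in $Q$ for every $u\in P$. For classes depending on parameters, we write $P\sqsubseteq Q$ if an element of $Q$ is computable from the parameters and an element of $P$. We write $P\equiv Q$ if this holds in both directions.

Tabulation turns a program defined on a given set into a set function, and evaluation does the converse. In particular, from $\pr{c,h}\in jP$ and $e\in(P\Rightarrow jQ)$ we compute an element of $jQ$, by tabulating $d\mapsto e\cdot h(d)$ and applying $\mu$.

\subsection{Names}
A \emph{name} is a function all of whose values are names. Let $\V$ be the class of names. For $v\in\V$ we write $|v|$ for its domain and $v_a$ for its value at $a$. By recursion on $v$, with the second argument ranging over a set of the form $\Sub(w)$, we define a set
\[ \Eq(v,w)=\prod_{a\in|v|}j\sum_{b\in|w|}\Eq(v_a,w_b)\ \times\ \prod_{b\in|w|}j\sum_{a\in|v|}\Eq(v_a,w_b). \]

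\begin{lemma}\label{eqrel}
There are definable elements $\refl(v)\in\Eq(v,v)$ and definable maps
\[ \Eq(v,w)\to\Eq(w,v),\qquad \Eq(v,w)\times\Eq(w,z)\to\Eq(v,z). \]
\end{lemma}
\begin{proof}
All three are defined by recursion on $v$. Both components of $\refl(v)$ are $a\mapsto\eta\pr{a,\refl(v_a)}$. For symmetry, exchange the two components and apply symmetry for the $v_a$ under $j$. For transitivity, the data give for each $a\in|v|$ an element of
\[ j\sum_{b\in|w|}\Big(\Eq(v_a,w_b)\times j\sum_{b'\in|z|}\Eq(w_b,z_{b'})\Big). \]
Transitivity for $v_a$ followed by $\mu$ turns this into an element of $j\sum_{b'}\Eq(v_a,z_{b'})$. The second component is obtained in the same way, starting from $b'\in|z|$.
\end{proof}

So $\Eq$ is a homotopy equivalence relation on $\V$ in the sense of \cite{bergmoerdijk18}, apart from the fact that $\V$ is a class. Our model will be its formal quotient. Note that if $\beta:A\to|v|$ is a bijection, then $v\beta$ is a name and an element of $\Eq(v\beta,v)$ is computable from $v$ and $\beta$.

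\subsection{Logic}
\begin{definition}
For a formula $\varphi$ with names as parameters, the class $\re\varphi$ of its \emph{realizers} is defined by:
\begin{align*}
\re{v=w}&=\Eq(v,w), & \re{v\in w}&=j\textstyle\sum_{b\in|w|}\Eq(v,w_b),\\
\re\bot&=\emptyset, & \re{\varphi\to\psi}&=\re\varphi\Rightarrow\re\psi,\\
\re{\varphi\land\psi}&=\re\varphi\times\re\psi, & \re{\varphi\lor\psi}&=j(\re\varphi+\re\psi),\\
\re{\forall x\,\varphi}&=\{e:\forall v\in\V\ e\cdot v\in\re{\varphi(v)}\}, & \re{\exists x\,\varphi}&=j\textstyle\sum_{v\in\V}\re{\varphi(v)}.
\end{align*}
A formula is \emph{valid} if a realizer is computable from the names substituted for its free variables.
\end{definition}

The results which follow are schemes, with one theorem of $\Myh$ for each formula or derivation.

\begin{lemma}\label{closed}
For every formula $\varphi$ we have $j\re\varphi\sqsubseteq\re\varphi$.
\end{lemma}
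\begin{proof}
We use induction on $\varphi$. For $\bot$ we have $j\emptyset=\emptyset$. For $\in$, $\lor$ and $\exists$ use $\mu$. For $=$, project to each factor of $\Eq(v,w)$ under $j$ and use $\mu$. For $\land$, project and use the induction hypothesis. Given $\pr{c,h}\in j\re{\varphi\to\psi}$ and $u\in\re\varphi$, tabulating $d\mapsto h(d)\cdot u$ gives an element of $j\re\psi$, to which the induction hypothesis applies. The case of $\forall$ is the same, with a name in place of $u$.
\end{proof}

\begin{proposition}\label{logic}
The valid formulas are closed under deduction in intuitionistic logic with equality.
\end{proposition}
\begin{proof}
The rules for $\land,\to,\forall$ and $\bot$ are realized by the usual $\lambda$-terms. The introduction rules for $\lor$ and $\exists$ use $\eta$ in addition. For their elimination rules, the minor premises give a program from $\re\varphi+\re\psi$, or from $\sum_v\re{\varphi(v)}$, to the realizers of the conclusion $\chi$. Tabulating it over the cover supplied by the major premise gives an element of $j\re\chi$, and Lemma \ref{closed} applies.

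Equality is an equivalence relation by Lemma \ref{eqrel}. Membership respects it on the left by transitivity under $j$. For the right, combine an element of $j\sum_a\Eq(z,v_a)$ with the first component of an element of $\Eq(v,w)$, and apply transitivity and $\mu$. The remaining substitution instances follow by logic.
\end{proof}

\begin{lemma}\label{bounded}
For every formula $\varphi$,
\[ \re{\forall x\in v\,\varphi(x)}\equiv\prod_{a\in|v|}\re{\varphi(v_a)},\qquad \re{\exists x\in v\,\varphi(x)}\equiv j\sum_{a\in|v|}\re{\varphi(v_a)}. \]
Moreover, for each bounded formula $\theta$ there is a set-valued operation $[\theta]$, defined without reference to $a\cdot b$, such that $[\theta](\vec v)\equiv\re{\theta(\vec v)}$.
\end{lemma}
\begin{proof}
The element $\eta\pr{a,\refl(v_a)}$ realizes $v_a\in v$. Together with tabulation, this gives $\sqsubseteq$ in the first equivalence and $\sqsupseteq$ in the second. Conversely, a realizer of $w\in v$ is an element of $j\sum_a\Eq(w,v_a)$. Under $j$ we can use it to pass between realizers of $\varphi(w)$ and of $\varphi(v_a)$, by Proposition \ref{logic}. We conclude with Lemma \ref{closed} in the first case and with $\mu$ in the second.

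Define $[\theta]$ by the clauses for $\re\theta$, but use the right-hand sides above for bounded quantifiers and the set of all functions $[\theta_0]\to[\theta_1]$ for an implication. The equivalence follows by induction. For an implication one tabulates over the set $[\theta_0]$, which is computable from the parameters by Remark \ref{convention}.
\end{proof}

\subsection{The embedding}
Each set $x$ has a name $\check x$, also written $\ck x$. Its domain is $x$, and its value at $y\in x$ is $\check y$.

\begin{lemma}\label{check}
The set $\Eq(\check x,\check y)$ is inhabited if and only if $x=y$. The formula $\check x\in\check y$ has a realizer if and only if $x\in y$, and in that case one is computable from $x$.
\end{lemma}
\begin{proof}
Suppose that $\Eq(\check x,\check y)$ is inhabited. By Lemma \ref{basic}(i), for every $a\in x$ there is $b\in y$ with $\Eq(\check a,\check b)$ inhabited, and for every $b\in y$ there is such an $a\in x$. By Set Induction on $x$ we have $a=b$ in each case, so $x=y$. The converse is reflexivity. The second statement follows, with realizer $\eta\pr{x,\refl(\check x)}$.
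\end{proof}

\section{Collection and regular sets}

We now show that the completed universe satisfies the stronger axioms, whichever system of covers was chosen.

\subsection{The axioms of $\CZF$}
All the collection principles will come from the next lemma.

\begin{lemma}\label{collect}
\begin{enumerate}
\item[(i)] From a realizer of $\forall x\in v\,\exists y\,\varphi(x,y)$ one can compute $c\in C^{|v|}$, a name $z$ with $|z|=K(c)$, and a realizer of $\varphi[v,z]$.
\item[(ii)] From a realizer of $\forall x\in v\,\exists y\in w\,\varphi(x,y)$ one can compute $c\in C^{|v|}$, a function $h:K(c)\to|w|$, and a realizer of $\varphi[v,wh]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Lemma \ref{bounded} and Lemma \ref{basic}(iii) give $c\in C^{|v|}$ and functions $z$ and $p$ on $K(c)$, where $z$ takes names as values and
\[ p\pr{a,d}\in\re{\varphi(v_a,z_{\pr{a,d}})}. \]
Then $z$ is itself a name. We realize $\varphi[v,z]$ by means of Lemma \ref{bounded}. For the first conjunct, send $a\in|v|$ to the cover $c(a)$ with the function $d\mapsto\pr{\pr{a,d},p\pr{a,d}}$. For the second, send $\pr{a,d}\in|z|$ to $\eta\pr{a,p\pr{a,d}}$.

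(ii): Apply Lemma \ref{bounded} to both quantifiers. The same argument now produces a name $z$ of the form $wh$.
\end{proof}

\begin{theorem}\label{czf}
All axioms of $\CZF$ are valid.
\end{theorem}
\begin{proof}
We use Lemma \ref{bounded} throughout.

\emph{Extensionality.} A realizer of $\forall x\in v\,(x\in w)\land\forall x\in w\,(x\in v)$ is, up to symmetry, an element of $\Eq(v,w)$.

\emph{Pairing.} Let $z$ be the name with $z_0=v$, $z_1=w$ and domain $\{0,1\}$. Then $\re{x\in z}\equiv\re{x=v\lor x=w}$.

\emph{Union.} Let $z$ have domain $\sum_{a\in|v|}|v_a|$ and values $(v_a)_b$. Using $\eta$ and $\mu$,
\[ \re{x\in z}\equiv j\sum_aj\sum_b\Eq(x,(v_a)_b)\equiv\re{\exists y\in v\ x\in y}. \]

\emph{Bounded Separation.} Let $z$ have domain $\sum_{a\in|v|}[\theta](v_a)$ and value $v_a$ at $\pr{a,p}$. Then $\re{x\in z}\equiv\re{\exists y\in v\,(\theta(y)\land x=y)}$.

\emph{Infinity.} Take $\check\omega$. The name $\check 0$ has empty domain. An element of $n+1$ is decidably either in $n$ or equal to $n$, so from $n$ we compute a realizer of $\ck{n+1}=\check n\cup\{\check n\}$. Since each $n$ is decidably zero or a successor, both directions of the axiom are realized.

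\emph{Set Induction.} Let $e$ realize $\forall x\,(\forall y\in x\,\varphi(y)\to\varphi(x))$. The recursion theorem gives, computably in $e$, a program $f$ which acts on $v$ as follows. It tabulates $a\mapsto f\cdot v_a$ over $|v|$, converts the result to a realizer of $\forall y\in v\,\varphi(y)$, and applies $e\cdot v$ to this. By induction on $v$, the value $f\cdot v$ is defined and realizes $\varphi(v)$.

\emph{Strong Collection.} This is Lemma \ref{collect}(i).

\emph{Subset Collection.} Given $v$ and $w$, let $z$ be the name with
\[ |z|=\sum_{c\in C^{|v|}}|w|^{K(c)},\qquad z_{\pr{c,h}}=wh. \]
Its domain is a set because $C$ is, and $z$ does not depend on the parameter $u$ in the axiom. By Lemma \ref{collect}(ii), a realizer of $\forall x\in v\,\exists y\in w\,\varphi(x,y,u)$ yields an index $\pr{c,h}\in|z|$ and a realizer of $\varphi[v,z_{\pr{c,h}}]$.
\end{proof}

\subsection{Multiple choice}
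In an exact completion every object is covered by one from the original category. The next lemma is the counterpart of this fact.

\begin{lemma}\label{graph}
From a name $z$ one can compute a name $G$ and a realizer of ``$G$ is a surjection from $\ck{|z|}$ onto $z$''.
\end{lemma}
\begin{proof}
Let $G$ have domain $|z|$, and let $G_a$ be the name for the ordered pair of $\check a$ and $z_a$ obtained from the proof of Pairing. By Lemma \ref{bounded}, $G$ is realized to be a relation with domain $\ck{|z|}$ and range $z$. To see that it is single-valued, we must turn a realizer of $\check a=\check b$ into one of $z_a=z_b$, for $a,b\in|z|$. If there is such a realizer, then $a=b$ by Lemma \ref{check}. So $\refl(z_a)$ will do.
\end{proof}

\begin{proposition}\label{amc}
The axiom $\AMC$ is valid.
\end{proposition}
\begin{proof}
Given $v$, let $\mathcal Y$ be the name with domain $C^{|v|}$ and $\mathcal Y_c=\ck{K(c)}$. If $c$ is constantly $1$, there is a bijection $\beta:K(c)\to|v|$. Lemma \ref{graph}, applied to $v\beta$, then gives a surjection from $\mathcal Y_c$ onto $v$.

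Now take any $c\in C^{|v|}$ and a realizer of ``$\pi$ is a surjection $E\to\mathcal Y_c$''. Apply Lemma \ref{collect}(i) to
\[ \forall x\in\mathcal Y_c\ \exists y\,(y\in E\land\App(\pi,y,x)). \]
We obtain $c'\in C^{K(c)}$ and a name $z$ with domain $K(c')$, realized to be a subset of $E$ which $\pi$ maps onto $\mathcal Y_c$. Let $\beta:K(c\star c')\to K(c')$ be the bijection of Lemma \ref{basic}(iv). Lemma \ref{graph}, applied to $z\beta$, gives a surjection $G$ from $\mathcal Y_{c\star c'}$ onto $z$. So $G$ is realized to be a map into $E$ with $\pi G$ surjective.
\end{proof}

\subsection{Regular sets}
\begin{proposition}\label{rea}
If $\WS$ holds, then $\REA$ is valid.
\end{proposition}
\begin{proof}
Let $v$ be a name. Let $W$ be the set of well-founded trees whose labels are the pairs $\pr{u,c}$ with $u\in\Sub(v)$ and $c\in C^{|u|}$, where the label $\pr{u,c}$ has branching set $K(c)$. By recursion define a function $r$ on $W$, putting $r_t=r\circ g$ for $t=\pr{\pr{u,c},g}$. Then $r$ is a name, definable from $v$. It is realized to be transitive, since every value of $r_t$ is a value of $r$.

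For $u\in\Sub(v)$ define a tree $t(u)$ by recursion. Its label is $u$ together with the constant function $1$, and its subtree at $\pr{a,*}$ is $t(u_a)$. The same recursion defines an element of $\Eq(r_{t(u)},u)$. So $v\in r$ is realized, and hence so are $v\subseteq r$ and the statement that $r$ is inhabited.

For regularity, take $t\in W$ with label $\pr{u,c}$ and a realizer of $\forall x\in r_t\,\exists y\in r\,\varphi$. Since $|r_t|=K(c)$, Lemma \ref{collect}(ii) gives $c'\in C^{K(c)}$, a function $h:K(c')\to W$ and a realizer of $\varphi[r_t,rh]$. With $\beta:K(c\star c')\to K(c')$ as before,
\[ t'=\pr{\pr{u,c\star c'},h\beta} \]
is an element of $W$. We have $r_{t'}=rh\beta$, so we obtain a realizer of $\varphi[r_t,r_{t'}]$.
\end{proof}

\section{Conservativity}

So far the covers have been arbitrary. We now adapt them to a given formula and to given values of its variables.

\subsection{Absoluteness}
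\begin{proposition}\label{absolute}
Let $\varphi(x_1,\ldots,x_m)$ be a $\Delta_0^E$-formula. For all sets $x_1,\ldots,x_m$ there is a system of covers for which $\varphi(\check x_1,\ldots,\check x_m)$ has a realizer if and only if $\varphi(x_1,\ldots,x_m)$ holds.
\end{proposition}
\begin{proof}
Let $n$ be the number of function quantifiers in $\varphi$. Define transitive sets
\[ t_0=\TC(\{x_1,\ldots,x_m\}),\qquad t_{k+1}=t_k\cup\TC(\{y^x:x,y\in t_k\}), \]
so that $x_i\in t_0$, and $y^x\in t_{k+1}$ whenever $x,y\in t_k$. Let $\Phi$ be the finite set of subformulas of $\varphi$, $\Fun$ and $\App$. Here bounded quantifiers and function quantifiers count as single logical operations.

To each disjunction, bounded existential formula and function-existential formula in $\Phi$, with parameters in $t_n$, associate its \emph{set of witnesses}. This is, respectively,
\[ \{0\mid\psi_0\}\cup\{1\mid\psi_1\},\qquad\{z\in y:\psi(z)\},\qquad\{f\in y^x:\psi(f)\}. \]
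By Replacement and Separation, the inhabited sets among these form a set $\mathcal A$. Choose a system of covers for $\mathcal A$ as in Proposition \ref{existence}.

Call parameters $\vec p$ \emph{admissible} for $\psi\in\Phi$ if they lie in $t_{n-l}$, where $l$ is the number of function quantifiers in $\psi$. We prove the following two statements for admissible $\vec p$.
\begin{enumerate}
\item[(a)] If $\psi$ has a realizer at the names $\check p_i$, then $\psi(\vec p)$ holds.
\item[(b)] There is a program which computes such a realizer from $\vec p$ whenever $\psi(\vec p)$ holds.
\end{enumerate}
For $\psi=\varphi$ this gives the proposition.

\emph{Step 1: connectives and bounded quantifiers.} Atomic formulas are covered by Lemma \ref{check}, and $\bot$ and $\land$ are clear. Consider $\psi_0\to\psi_1$. If it has a realizer and $\psi_0$ holds, then $\psi_0$ has a realizer by (b). So $\psi_1$ has one, and it holds by (a). For (b), take the program which ignores its argument and runs the program for $\psi_1$. If the argument realizes $\psi_0$, then $\psi_0$ holds by (a), so $\psi_1$ holds and the output realizes it.

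For $\forall z\in y\,\psi$, use Lemma \ref{bounded}, and for (b) tabulate the program for $\psi$ over $y$. For $\exists z\in y\,\psi$, part (a) follows from Lemma \ref{bounded} and Lemma \ref{basic}(i). For (b), the set of witnesses $A$ is computable from $\vec p$, and it belongs to $\mathcal A$ when the formula holds. The cover $c_A$, together with the tabulation of the program for $\psi$ over $D_{c_A}\cong A$, gives an element of $j\sum_{z\in y}\re{\psi(\check z)}$. Disjunctions are treated in the same way, with a case distinction on the witness $0$ or $1$.

In particular, (a) and (b) hold for $\Fun$ and $\App$ with parameters in $t_n$.

\emph{Step 2: function sets.} Let $x,y\in t_{n-1}$. We show that a realizer of
\begin{equation}\label{exp}
\forall g\,\big(\Fun(g,\check x,\check y)\leftrightarrow g\in\ck{y^x}\big)
\end{equation}
is computable from $x$ and $y$. The implication from right to left follows from Lemma \ref{bounded} and from (b) for $\Fun(f,x,y)$, where $f\in y^x$.

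Conversely, suppose we are given a realizer of $\Fun(g,\check x,\check y)$. By Lemma \ref{bounded} and Lemma \ref{basic}(iii) we compute $c\in C^x$, a function $b:K(c)\to y$, and realizers of $\App(g,\check a,\ck{b\pr{a,d}})$ for all $\pr{a,d}\in K(c)$. Since $g$ is realized to be single-valued, Lemma \ref{check} shows that $b\pr{a,d}$ does not depend on $d$. As each $D_{c(a)}$ is inhabited,
\[ f=\{\pr{a,b\pr{a,d}}:\pr{a,d}\in K(c)\} \]
is a function from $x$ to $y$, and it has been computed from the given realizer.

For each $a\in x$ we now have an element of $j\re{\App(g,\check a,\ck{f(a)})}$, and hence a realizer by Lemma \ref{closed}. Step 1 supplies realizers of $\Fun(\check f,\check x,\check y)$ and of $\App(\check f,\check a,\ck{f(a)})$. So we can realize that $g$ and $\check f$ are functions on $\check x$ which agree at every argument. By Theorem \ref{czf} we obtain a realizer of $g=\check f$, and therefore one of $g\in\ck{y^x}$.

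\emph{Step 3: function quantifiers.} By \eqref{exp}, a quantifier over the functions from $\check x$ to $\check y$ is computably equivalent to a quantifier bounded by $\ck{y^x}$. The elements of $y^x$ are admissible parameters for the formula in its scope, which has one function quantifier fewer. The argument of Step 1 for bounded quantifiers therefore applies, with the third kind of set of witnesses in the existential case. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\CZF+\AMC$ proves $\forall\vec x\,\varphi(\vec x)$, where $\varphi$ is $\Delta_0^E$. Fix a list of operations which suffices for this derivation and for Proposition \ref{absolute}. By Proposition \ref{logic}, Theorem \ref{czf} and Proposition \ref{amc}, the theory $\Myh$ proves that $\varphi$ is valid for every system of covers. Now argue in $\Myh$ and let $\vec x$ be given. Take the system of covers from Proposition \ref{absolute}. Then $\varphi(\check x_1,\ldots,\check x_m)$ has a realizer, so $\varphi(\vec x)$ holds. This proves (i). For (ii), add Proposition \ref{rea}.
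\end{proof}

\subsection{Consequences}
The first corollary applies to any principle of finite type, such as Church's thesis, the fan theorem or the limited principle of omniscience. It does not depend on an ordinal analysis of the theories involved.

\begin{corollary}
Let $\Gamma$ be any set of sentences of arithmetic in all finite types. Then $\CZF+\AMC+\Gamma$ and $\Myh+\Gamma$ prove the same $\Pi_1^E$-sentences. In particular, they are equiconsistent.
\end{corollary}
\begin{proof}
A derivation uses only a finite conjunction $\gamma$ of members of $\Gamma$. Once the finitely many types in $\gamma$ have been introduced as parameters, $\gamma$ is $\Delta_0^E$. So $\gamma\to\forall\vec x\,\varphi$ is equivalent over $\Myh$ to a $\Pi_1^E$-sentence, and Theorem \ref{main}(i) applies.
\end{proof}

The functional form $\fREA$ of the Regular Extension Axiom says that every set is contained in a transitive set $r$ which has as an element the range of each function $a\to r$ with $a\in r$. The next corollary strengthens Rathjen's comparison of the two forms \cite{rathjen05}.

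\begin{corollary}
The theories $\CZF+\AMC+\REA$ and $\Myh+\fREA$ prove the same $\Pi_1^E$-sentences.
\end{corollary}
\begin{proof}
Since $\REA$ implies $\fREA$, it suffices by Theorem \ref{main}(ii) to derive $\WS$ from $\fREA$. Take $r$ as in $\fREA$, having $2$, $I$ and all $B_i$ as elements. Then $r$ is closed under pairs. By induction it contains every tree $\pr{i,g}$, because $g$ is the range of the function $b\mapsto\pr{b,g(b)}$ on $B_i$. Being a tree is a bounded condition on $\Sub(x)$, so the trees can be separated from $r$.
\end{proof}

\begin{corollary}
Homotopy type theory proves that its cumulative hierarchy $V$ satisfies every $\Pi_1^E$-theorem of $\CZF+\AMC$.
\end{corollary}
\begin{proof}
The hierarchy $V$ satisfies the axioms of $\Myh$, by \cite[Theorem 10.5.8 and Corollary 10.5.9]{hottbook}.
\end{proof}

\begin{remark}
Some restriction on the sentences in Theorem \ref{main} is necessary. The statement that there is a set containing all Dedekind cuts has one unbounded existential quantifier followed by one unbounded universal quantifier. It is provable in $\CZF$ and not in $\Myh$ \cite{lubarskyrathjen08}. We do not know whether the theorem extends to sentences $\forall x\,\exists y\,\varphi$ with $\varphi$ in $\Delta_0^E$. The difficulty is that the covers would have to be adapted to the witness $y$, which itself depends on the covers. Nor have we treated the theories with Dependent Choice for arbitrary sets; the first corollary covers only its instances of finite type.
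\end{remark}

\end{document}
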